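# Markov Chains with Rewinding: The Exact Cost of Non-Adaptivity and the Hardness of Adaptivity

Claude

*Autonomous unpublished manuscript*

## Abstract

Azarmehr, Behnezhad, Ghafari and Sudan introduced the problem of identifying the initial state of a partially observable Markov chain that can be rewound. They showed that if $Q$ adaptive queries distinguish two states of an $n$-state chain, then a non-adaptive algorithm distinguishes them in time $O_n((Q\log Q)^{2(n-2)})$. They asked whether an adaptive algorithm can achieve an exponent independent of $n$.

We improve their bound to $O_n(Q^{n-2}\log^{n-3}Q)$ and prove that this is optimal for every $n\ge3$, including the power of the logarithm. We then answer their question in the negative, assuming subexponentially secure one-way functions. For every large fixed $n$, there are $n$-state chains on which $Q$ queries suffice, but every algorithm running in time polynomial in $Q$ needs $Q^{n^{\Omega(1)}}$ queries.

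## 1 Introduction

In a *Markov chain with rewinding*, an algorithm knows the transition probabilities but sees only a partial observation of each state. At every step it may return to any state it has generated and draw a new successor of that state. Its task is to decide whether the hidden initial state is $a$ or $b$. Azarmehr, Behnezhad, Ghafari and Sudan [ABGS26] proposed this model as a common language for lower bounds on sublinear-time graph algorithms.

Write $\mathsf{QC}_M(a,b)$ for the number of queries needed in a chain $M$. Write $\mathsf{NAQC}_M(a,b)$ for the number needed when all rewinding choices are fixed in advance. The main theorem of [ABGS26] concerns *canonical* chains, in which one observes only whether a sink has been reached. With $n$ states and $Q=\mathsf{QC}_M(a,b)$, it gives a non-adaptive algorithm with running time
$$O_n(1)\cdot(Q\log Q)^{2(n-2)}.$$
The same paper shows that non-adaptive strategies need exponent $(1-o(1))n$. This leaves two questions:

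> *What is the true cost of non-adaptivity? Can an efficient adaptive algorithm remove the number of states from the exponent?*

### 1.1 Our Contributions

Our first result halves the exponent. It applies to all partially observable chains.

**Theorem 1.1.** *There is a non-adaptive algorithm that, given an $n$-state chain $M$ and states $a,b$ with $1\le Q=\mathsf{QC}_M(a,b)<\infty$, identifies the initial state in time*
$$n^{O(n)}\cdot Q^{n-2}\log^{n-3}(2Q).$$

The algorithm is not told $Q$. It plans its queries with $\mathrm{poly}(n)$ arithmetic operations, whereas the earlier algorithm searches a graph on all partitions of the states.

The dependence on $Q$ cannot be improved.

**Theorem 1.2.** *For every $n\ge3$ there are $c_n>0$ and canonical $n$-state chains $M$, with states $a,b$ for which $Q=\mathsf{QC}_M(a,b)$ is finite and arbitrarily large, such that*
$$\mathsf{NAQC}_M(a,b)\ge c_n\, Q^{n-2}\log^{n-3}(2Q).$$

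Any further improvement must therefore be adaptive. Open Problem 1 of [ABGS26] asks for an adaptive algorithm with running time $Q^C$, where $C$ does not depend on $n$. We rule this out under the following assumption.

**Assumption A.** *There are an NP relation, a constant $\delta>0$, and infinitely many lengths $L$ with two properties. At least half of the strings $y\in\{0,1\}^L$ have a witness. No randomized circuit of size $2^{L^\delta}$ finds a witness for a uniformly random $y$ with probability more than $2^{-L^\delta}$.*

A subexponentially secure one-way permutation gives Assumption A directly. A subexponentially secure one-way function also suffices, by a known route [IL90, HNY17]. Rompel's theorem [Rom90, HHRVW10] turns any one-way function into a compressing keyed hash function for which second preimages are hard to find, given a uniform key and input. The reduction is black-box with polynomial loss, so it preserves subexponential security. Let $y$ be the key and the input, and let a witness be a second preimage. At least half of the inputs have one.

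**Theorem 1.3.** *Under Assumption A, there is $\gamma>0$ such that the following holds for every sufficiently large fixed $n$. There is an infinite family of canonical $n$-state chains $M$, with states $a,b$ and numbers $Q\to\infty$, such that:*

1. *$\mathsf{QC}_M(a,b)\le Q$, and the transition probabilities are rationals with $O_n(\log Q)$ bits.*
2. *Every adaptive algorithm that runs in time $Q^{O(1)}$ and makes at most $Q^{n^\gamma}$ queries identifies a uniformly random initial state in $\{a,b\}$ with probability at most $1/2+o(1)$.*

The polynomial in item 2 may have any degree. In particular, no algorithm runs in time $f(n)\cdot\mathsf{QC}_M(a,b)^C$, for any function $f$ and constant $C$.

Theorems 1.1 and 1.2 are unconditional. The constant $\gamma$ in Theorem 1.3 depends on the parameters of Assumption A, and we do not close the gap between $n^\gamma$ and $n-2$. We also do not address Open Problem 2 of [ABGS26], whose benchmark is $\mathsf{NAQC}$.

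**Open Problem.** Is there an adaptive algorithm with running time $f(n)\cdot\mathsf{QC}_M(a,b)^{o(n)}$?

### 1.2 Related Work

The closest work is [ABGS26]. We take from it the scheme of refining a partition and classifying a node by the classes of its children. We also use its idea of separating adaptive from non-adaptive strategies by a walk that is killed at a constant rate. A later paper [ABG26] computes optimal rewinding strategies for a different task: reaching a target in a fully observable chain.

Testing a probabilistic process by copying its states goes back to Larsen and Skou [LS91]. The use of Hellinger distance to measure sample complexity is classical [LeC73]. The logarithms in Theorem 1.2 arise for the same reason as in sparse mixture detection [DJ04].

For Theorem 1.3, a finite automaton compares unary numbers by tossing biased coins. This idea is due to Freivalds [Fre81], and Condon and Lipton [CL89] used it to verify computations. Our verifier must in addition work in polynomial time against a prover that can rewind it.

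### Paper Arrangement

Section 2 gives intuition and Section 3 fixes notation. Sections 4 and 5 prove Theorems 1.1 and 1.2. Section 6 constructs a finite-state verifier, which Section 7 uses to prove Theorem 1.3.

## 2 Motivating Examples & Technical Overview

This section is informal, and the proofs do not rely on it.

### 2.1 Example 1: Where the square is lost

Distinguishing coins of bias $0$ and $\epsilon$ takes about $1/\epsilon$ tosses. Distinguishing biases $1/2$ and $1/2+\epsilon$ takes about $1/\epsilon^2$. Both pairs have total variation distance $\epsilon$, so an analysis based on that distance pays $Q^2$ for each refinement of the partition. Hellinger distance is tight for both pairs and reduces the price to about $Q$.

### 2.2 Example 2: Nested locks

Suppose a chain lets us feed strings to a hidden verifier. A rejected string destroys a secret bit, while an accepted string releases it with probability $1/d$. Reading the released bit requires an expensive *probe*.

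A strategy that knows accepted strings writes $O(d)$ of them and probes once. A strategy whose strings are rejected half the time needs $\Omega(d)$ probes. If each probe is itself protected by such a lock, then the gap multiplies at every layer, while the number of states only adds.

### 2.3 Technical Overview

The difficulty is to make accepted strings hard to find when the verifier has a *constant* number of states. Our strings encode solutions to random instances of length $\mathrm{polylog}(d)$. An error in a solution is exposed by two positions whose addresses satisfy $k$ linear inequalities $\phi_1,\dots,\phi_k\ge0$.

The verifier cannot store an address, but it can toss coins whose bias is exponential in a linear form. We group many solutions into $k$ nested levels of blocks and thin out the suspected errors at each level. About $\Gamma^{\phi_j}$ suspects survive in a block of level $j$, where $\Gamma$ is large. A false suspect has some $\phi_j<0$, so an honest prover can remove it by discarding an occasional block. A true error has so many survivors at every level that no polynomial number of retries removes them.

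This works only if the coins of a block are tossed after the whole block is written, which rewinding would normally defeat. We therefore let each block count only with a small hidden probability. An honest strategy writes many blocks in a row and finds one that counts by binary search. A block edited after its coins were probed gains nothing from this search, and each probe has only a small chance of finding that it counts.

## 3 The Formal Model

We follow [ABGS26]. A *partially observable Markov chain* $M=(\Omega,P,O)$ has a finite state set, a transition matrix, and an observation function. It is *canonical* if $O$ is the indicator of one absorbing state $s$, the *sink*.

A strategy grows a rooted tree of hidden states whose root holds the initial state. A *query* selects a node, of state $x$ say, and gives it a new child with state drawn independently from $P(x,\cdot)$. The strategy sees the observation of every node. It is *non-adaptive* if the shape of the tree is fixed in advance.

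**Definition 3.1 (Query Complexity).** $\mathsf{QC}_M(a,b)$ is the least number of queries with which some strategy produces, from roots $a$ and $b$, observation sequences at total variation distance at least $1/3$. Restricting to non-adaptive strategies defines $\mathsf{NAQC}_M(a,b)$.

An algorithm *identifies* the initial state if, given $(M,a,b)$, it is correct with probability at least $2/3$ from each root. In Theorem 1.1, time counts queries and arithmetic operations, including square roots and logarithms. Theorem 1.3 holds for randomized Boolean circuits, and hence for ordinary algorithms even with advice that depends on $M$.

### 3.1 Partitions and Distances

For distributions $\mu,\nu$ on a finite set, let
$$\mathrm{BC}(\mu,\nu)=\sum_z\sqrt{\mu(z)\nu(z)},\qquad H^2=1-\mathrm{BC},\qquad \chi^2(\mu\|\nu)=\sum_z\frac{(\mu(z)-\nu(z))^2}{\nu(z)}.$$
We use the following standard facts. The Hellinger distance $H$ is a metric, and $\mathrm{BC}$ is jointly concave. Both $\mathrm{BC}$ and $1+\chi^2$ are multiplicative on product distributions. Finally,
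$$d_{\rm TV}^2\le1-\mathrm{BC}^2,\qquad 4d_{\rm TV}^2\le\chi^2,\qquad \mu\{z:\nu(z)\ge\mu(z)\}\le \mathrm{BC}(\mu,\nu).$$

Let $\mathcal P_0$ be the partition of $\Omega$ by observation. For a refinement $\mathcal P$ of $\mathcal P_0$, let $P_x^{\mathcal P}$ be the law of the class of a child of $x$. Define
$$\theta(\mathcal P)=\max\{H^2(P_x^{\mathcal P},P_y^{\mathcal P}) : x,y\text{ lie in the same class of }\mathcal P\}.$$

## 4 An Optimal Non-Adaptive Algorithm

In this section $1\le Q=\mathsf{QC}_M(a,b)<\infty$. Thus $\mathcal P_0$ has at least two classes and does not separate $a$ from $b$.

### 4.1 The Algorithm

**Algorithm 1.**

1. Start from $\mathcal P_0$. While $\mathcal P_i$ does not separate $a$ from $b$, join two states $x,y$ of the same class whenever $H^2(P_x^{\mathcal P_i},P_y^{\mathcal P_i})<\theta(\mathcal P_i)/n^2$, and let $\mathcal P_{i+1}$ consist of the connected components.
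2. Let $\mathcal P_\ell$ be the final partition, and let $\eta=\min_{i<\ell}\theta(\mathcal P_i)/n^2$.
3. Query a complete tree of height $\ell$. The root has $\Delta_0=\lceil\eta^{-1}\ln(6n)\rceil$ children. Every other internal node has $\Delta=\lceil10n\eta^{-1}\ln(n/\eta)\rceil$ children.
4. Assign each node its observed $\mathcal P_0$-class. For $i=1,\dots,\ell$, process every node $v$ of height at least $i$ as follows. Among the states in its assigned $\mathcal P_{i-1}$-class, choose one that maximizes the likelihood of the $\mathcal P_{i-1}$-classes assigned to its children. Assign to $v$ the $\mathcal P_i$-class of that state.
5. Output $a$ if the $\mathcal P_\ell$-class assigned to the root contains $a$, and output $b$ otherwise.

### 4.2 The Formal Argument

The following lemma replaces the coupling argument of [ABGS26].

**Lemma 4.1.** *If $\mathcal P$ refines $\mathcal P_0$ and does not separate $a$ from $b$, then $\theta(\mathcal P)\ge1/(18Q)$.*

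*Proof.* Write $\theta=\theta(\mathcal P)$. Run an optimal strategy and record the $\mathcal P$-class of every node. This record determines the observations, and hence the choices of the strategy.

Fix a partial record that is possible from both roots, and let $v$ be the node queried next. Let $\alpha$ and $\alpha'$ be the conditional laws of the state of $v$ under roots $a$ and $b$. Both are supported on the recorded class of $v$. By concavity, the two conditional laws of the next entry satisfy
$$\mathrm{BC}\Big(\sum_x\alpha(x)P_x^{\mathcal P},\sum_y\alpha'(y)P_y^{\mathcal P}\Big)\ge\sum_{x,y}\alpha(x)\alpha'(y)\,\mathrm{BC}(P_x^{\mathcal P},P_y^{\mathcal P})\ge1-\theta.$$
Summing over partial records, each query multiplies the coefficient $\mathrm{BC}$ of the two records by at least $1-\theta$. The coefficient starts at $1$. After $Q$ queries we therefore have $1/9\le1-(1-\theta)^{2Q}\le2Q\theta$. ∎

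*Proof of Theorem 1.1.* By Lemma 4.1, $\theta(\mathcal P_i)>0$ in every iteration of step 1. A path of joined states has total Hellinger length less than $\sqrt{\theta(\mathcal P_i)}$, so a pair attaining $\theta(\mathcal P_i)$ is separated by $\mathcal P_{i+1}$. Every iteration thus adds a class. It follows that $\ell\le n-2$, and Lemma 4.1 gives $\eta\ge1/(18n^2Q)$.

Call an internal node with state $x$ *misleading* if there are a state $y$ and an index $i$ such that:

- $\mathcal P_i$ separates $x$ from $y$, but $\mathcal P_{i-1}$ does not; and
- the true $\mathcal P_{i-1}$-classes of its children are at least as likely under $y$ as under $x$.

Each $y$ determines at most one index $i$, and for that index $\mathrm{BC}(P_x^{\mathcal P_{i-1}},P_y^{\mathcal P_{i-1}})\le1-\eta$. So a node with $D$ children is misleading with probability at most $ne^{-\eta D}$.

For the root this is at most $1/6$. There are at most $\Delta^n\le(n/\eta)^{3n}$ other nodes, and each is misleading with probability at most $n(n/\eta)^{-10n}$. Hence, with probability at least $2/3$, no node is misleading. In that case induction on $i$ shows that every assigned class is correct.

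The tree has $O(\Delta_0\Delta^{\ell-1})\le n^{O(n)}Q^{n-2}\log^{n-3}(2Q)$ nodes, and step 4 takes $\mathrm{poly}(n)$ operations per node. ∎

## 5 The Exact Gap of Adaptivity

Fix $n\ge3$ and put $m=n-1$. Let $d$ be a large integer and $\epsilon=1/d$. The states are $1,\dots,m$ and the sink $s$. State $x$ avoids the sink with probability $p_x$, where
$$p_1=\tfrac15+d^{-1/2},\qquad p_2=\dots=p_m=\tfrac15.$$
Conditioned on avoiding the sink, it makes one of three moves:

- it *stays* at $x$ with probability $1-2\epsilon$;
- it *descends* to $x^-=\max(x-1,1)$ with probability $\epsilon$;
- it *jumps* to a uniform state of $\{1,\dots,m\}$ with probability $\epsilon$.

The candidate initial states are $a=m-1$ and $b=m$.

### 5.1 The Adaptive Algorithm

**Lemma 5.1.** $\mathsf{QC}_M(a,b)=O_n(d)$.

*Proof.* Walk for $d$ steps, redrawing every step that enters the sink. Couple the walks from $a$ and $b$ so that they make the same moves. If the walk from $b$ ends at state $1$, then so does the walk from $a$. Only the walk from $a$ ends there exactly when there are no jumps and $m-2$ descents. This has probability
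$$\binom d{m-2}\epsilon^{m-2}(1-2\epsilon)^{d-m+2}=\Omega_n(1).$$

Draw $4d$ children of the endpoint, and accept if the fraction of non-sink children exceeds $1/5+1/(2\sqrt d)$. By Hoeffding's inequality, state $1$ is accepted with probability at least $3/4$. All other states share one acceptance probability, which is at most $1/4$.

The acceptance probabilities from $a$ and $b$ thus differ by $\Omega_n(1)$, at expected cost $O(d)$. Repeat the experiment $O_n(1)$ times, and stop if the total cost exceeds a large constant times its expectation. ∎

### 5.2 The Non-Adaptive Lower Bound

Let $T_j=d(d\ln d)^{j-1}$ and $C_j=(14+2m)(4m)^{j-1}$.

**Lemma 5.2.** *Fix a rooted tree with $t$ edges, and let $\mu_x$ be the law of its observations when the root has state $x$. For all $j\ge1$ and $x,y\in\{j,\dots,m\}$,*
$$1+\chi^2(\mu_x\|\mu_y)\le\exp(C_jt/T_j).$$

*Proof.* We use induction on $t$, for all $j$ at once. The case $t=0$ is trivial. If the root has several children, then its branches are independent given its state, and both sides multiply. So assume that the root has one child.

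Let $\nu_z$ be the law of the observations in the child's subtree when the child has state $z$. The laws $\nu_1,\dots,\nu_m$ have a common support, disjoint from that of $\nu_s$. We have
$$\mu_x=(1-p_x)\nu_s+p_x\omega_x,\qquad \omega_x=(1-2\epsilon)\nu_x+\epsilon\nu_{x^-}+\frac\epsilon m\sum_{z=1}^m\nu_z.$$
Therefore
$$\chi^2(\mu_x\|\mu_y)=\frac{(p_x-p_y)^2}{p_y(1-p_y)}+\frac{p_x^2}{p_y}\,\chi^2(\omega_x\|\omega_y).$$

Put $E=\epsilon^2\sum(\nu_{x^-}-\nu_{y^-})^2/\omega_y$, where the sum is over outcomes. The jump terms cancel in $\omega_x-\omega_y$, and $\omega_y\ge(1-2\epsilon)\nu_y$. Hence $\chi^2(\omega_x\|\omega_y)\le2\chi^2(\nu_x\|\nu_y)+2E$. For large $d$ we have $p_x^2/p_y\le1/4$, so
$$\chi^2(\mu_x\|\mu_y)\le\tfrac12\chi^2(\nu_x\|\nu_y)+\tfrac12\big(14(p_x-p_y)^2+E\big).$$
Let $u=C_jt/T_j$. By induction $\chi^2(\nu_x\|\nu_y)\le e^u-1$. Since $u\le e^u-1$, it suffices to prove
$$14(p_x-p_y)^2+E\le u.\tag{1}$$

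The jumps give $\omega_y\ge\frac\epsilon m|\nu_{x^-}-\nu_{y^-}|$, so $E\le2m/d$. Together with $(p_x-p_y)^2\le1/d$ and $t\ge1$, this proves (1) for $j=1$.

For $j\ge2$ we have $p_x=p_y$. Let $w=C_{j-1}t/T_{j-1}$. The states $x^-,y^-,y$ are all at least $j-1$, and $\omega_y\ge\nu_y/2$. The induction hypothesis then gives
$$E\le4\epsilon^2\big(\chi^2(\nu_{x^-}\|\nu_y)+\chi^2(\nu_{y^-}\|\nu_y)\big)\le8\epsilon^2(e^w-1).$$
If $w\le\ln d$, convexity gives $e^w-1\le wd/\ln d$, so $E\le8w/(d\ln d)$. If $w>\ln d$, then $E\le2m/d\le2mw/(d\ln d)$. In both cases $E\le4mw/(d\ln d)=u$. ∎

*Proof of Theorem 1.2.* A tree that distinguishes $a$ from $b$ has $\chi^2(\mu_a\|\mu_b)\ge4/9$. Lemma 5.2 with $j=m-1$ gives
$$\mathsf{NAQC}_M(a,b)=\Omega_n(d^{n-2}\ln^{n-3}d).$$
Lemma 5.1 gives $Q=O_n(d)$, which proves the stated inequality. Theorem 1.1 forces $Q\to\infty$ as $d\to\infty$. ∎

## 6 A Finite-State Verifier

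From now on $L\to\infty$ through the lengths in Assumption A. Set
$$W=\lceil L^{\delta/4}\rceil,\qquad\Gamma=2^W,\qquad d=\Gamma^W,\qquad\lambda=W^3.$$
*Efficient* means of circuit size $d^{O(1)}$, and *negligible* means $d^{-\omega(1)}$. Since $\log_2d=W^2=o(L^\delta)$, an efficient algorithm finds a witness for a random instance with negligible probability. Also, $e^{-\Omega(\lambda)}$ is negligible.

We write $X\lesssim Y$ for $X\le W^{O(1)}Y$. The hidden factor is $\Gamma^{o(1)}$. All probabilities in our construction are rationals with $O(\log d)$ bits. Circuits can sample them with negligible error, which we ignore.

### 6.1 The Stamping Game

The game has a constant number of *levels* $0,\dots,k$, a finite set of *letters*, and *markers* $\#_0,\dots,\#_k$. Each level $j$ has a distribution on bit strings of constant length, called *$j$-stamps*.

**Definition 6.1 (Drafts and Blocks).** A *$0$-draft* is a string of letters followed by $\#_0$. For $j\ge1$, a *$j$-draft* is a concatenation of $(j-1)$-blocks followed by $\#_j$. A *$j$-block* is a $j$-draft in which every symbol has received a $j$-stamp, in addition to those it already carries. To *stamp* a draft is to draw these new stamps independently.

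**Definition 6.2 (Forgers and Recipes).** A *forger* repeatedly submits drafts and receives them stamped. The blocks that make up a submitted draft must have been received earlier.

A *$j$-recipe* is a procedure, not necessarily efficient, that repeats independent *attempts*. An attempt generates a $j$-draft and stamps it. It *succeeds* if the block lies in a prescribed set, and the recipe outputs the first successful block. Each attempt must succeed with probability at least $1/2$. For $j=0$ the draft is fixed. For $j\ge1$ it is formed from the outputs of a sequence of $(j-1)$-recipes, each of which may depend on the earlier outputs in that attempt.

**Proposition 6.3.** *There are constant integers $k,c\ge1$, stamp distributions, and a one-way probabilistic automaton $V$ with $O(1)$ states, with probabilities depending on $L$, such that:*

- *(Completeness) Some $k$-recipe uses only drafts of length at most $d^c$, and $V$ rejects each of its possible outputs with negligible probability.*
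- *(Soundness) For every efficient forger, except with negligible probability, $V$ accepts each $k$-block that the forger receives with probability at most $1/2$.*

The rest of this section proves the proposition.

### 6.2 Encoding a Computation

The Cook–Levin construction gives a constant $h$ for which $B=W^h>L$ has the following property. A *tableau* for $y\in\{0,1\}^L$ is a $B\times B$ array over a fixed alphabet whose first row is $y$ padded with blanks. Adjacent entries must satisfy fixed constraints, which depend only on their direction and on the borders they touch. The string $y$ has a tableau if and only if it has a witness, and a witness can be extracted efficiently from a tableau.

Number the cells row by row from $0$. Each address then has $2h$ digits in base $W$.

**Digits.** A *run* of length $x\ge0$ is the string $\mathsf u^x\mathsf v$. A *field* is a sequence of runs followed by a separator. Its *value* is defined as follows.

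- If it has at least $d/4$ runs, its value is $W$.
- Otherwise, its value is the least $x<W$ for which it has at least $\Gamma^x/(4W)$ runs of length $x$.
- If neither case applies, it has no value.

The *honest field* of value $x<W$ consists of $\lambda\Gamma^x$ runs of length $x$.

We use three kinds of coins on a field. Each coin *hits* the runs independently, and succeeds if some run is hit. A run of length $x$ is hit with probability $1/d$ by an *up-coin*, $\Gamma^{-2x}/d$ by a *down-coin*, and $\Gamma^{-x}$ by a *check-coin*. A finite automaton can evaluate each coin using one biased bit per symbol.

**Claim 6.4.**

1. *On a field of value $x$, an up-coin succeeds with probability $\gtrsim\Gamma^x/d$. If $x<W$, a down-coin succeeds with probability $\gtrsim\Gamma^{-x}/d$.*
2. *On the honest field of value $x$, these probabilities are at most $\lambda\Gamma^x/d$ and $\lambda\Gamma^{-x}/d$.*
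3. *A check-coin succeeds with probability at least $1-e^{-\lambda}$ on an honest field, and at most $1/2$ on a field with no value.*

*Proof.* If the hit probabilities sum to $S$, then the success probability lies between $1-e^{-S}\ge\min(S,1)/2$ and $S$. This gives every bound except the last. For the last, runs of each length $x<W$ contribute less than $1/(4W)$ to $S$. All longer runs together contribute less than $(d/4)\Gamma^{-W}=1/4$. ∎

**Rounds.** A *record* is a head followed by $2h$ fields. The head is a tableau symbol or the letter "?". A $0$-stamp is a uniform bit. The *entry* of a record is its head, unless the head is "?", in which case it is the head's $0$-stamp.

A *round* consists of two $0$-blocks, each holding a nonempty sequence of records. All heads in the first block are "?", and none in the second are. A round is *correct* if:

- it has $B^2$ records, whose field values spell the addresses $0,\dots,B^2-1$ in order;
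- its first block has exactly $L$ records, whose entries form a string $y$; and
- its entries form a tableau for $y$.

**Tests.** Consider two records of a round, listed in order. Their *type* specifies their entries, which heads are "?", whether either is first or last in the round, and whether they are consecutive.

A *test* consists of a type and $k$ affine forms $\phi_1,\dots,\phi_k$ in the $4h$ field values. The coefficients are integers of size $O(1)$, and the constant terms are integers of size $O(W)$. A pair *triggers* the test if it has that type and $\phi_j\ge0$ for all $j$. An *overflow test* has $\phi_1=\dots=\phi_k=x_i-W$ for one field value $x_i$.

**Claim 6.5.** *There are a constant $k$ and a list of $O(1)$ tests with the following properties.*

1. *No pair in a correct round triggers a test.*
2. *In an incorrect round whose fields all have values, some pair among the first $B^2+1$ records triggers a test. They can be chosen so that either the test is an overflow test, or all values of the pair are less than $W$.*

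*Proof.* Include all overflow tests. If no pair among the first $B^2+1$ records triggers one, then each of these records spells an address in $[0,B^2)$. Impose the following conditions.

- The first record has address $0$ and the last has address $B^2-1$.
- Consecutive records have consecutive addresses.
- A head is "?" exactly when its address is less than $L$.
- Entries with addresses in $[L,B)$ are blank.
- Two records whose addresses are adjacent cells satisfy the tableau constraint.

These conditions hold exactly for correct rounds. If a round has more than $B^2$ records, then an address condition already fails among the first $B^2+1$.

For each type, the failure of a condition is a Boolean combination of $O(1)$ linear inequalities in the digits. For example, the successor relation has one case for each position at which the carry stops. Write the combination in disjunctive normal form, replacing each negated inequality $\phi<0$ by $-\phi-1\ge0$. Each conjunction gives a test. Pad the tests with zero forms to a common length $k$. ∎

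For every round as in item 2, fix one such test and pair. We call this its *designated challenge*.

### 6.3 The Verifier

Part of the $1$-stamps of a round selects a *challenge*. It picks a uniform test and marks each record independently with probability $B^{-2}$. The challenge is the test together with the first two marked records, provided that they exist and have the type of the test. Otherwise there is no challenge. A designated challenge is selected with probability $\Omega(B^{-4})\gtrsim1$.

Suppose that a round has a challenge. Put $\phi_0=0$, and for $1\le j\le k$ write
$$\phi_j-\phi_{j-1}=\alpha_0+\sum_{i=1}^{4h}\alpha_ix_i.$$
The experiment at level $j$ tosses $\alpha_i$ up-coins on field $i$ if $\alpha_i>0$, and $|\alpha_i|$ down-coins if $\alpha_i<0$. It also tosses one coin of bias $\Gamma^{\alpha_0}d^{\sum_{i\ge1}|\alpha_i|-A}$. Here $A$ is a constant integer large enough that all such biases are at most $1$.

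The round *survives level $j$* if all these coins succeed. Their randomness comes from independent bits of its $j$-stamps, disjoint from the bits that select the challenge. Stamps of constant length suffice for this. A round without a challenge survives no level.

Let $\pi_j$ be the probability of surviving level $j$, given the challenge. Overflow tests use no down-coins, so Claim 6.4 gives
$$\pi_j\gtrsim\Gamma^{\phi_j-\phi_{j-1}}d^{-A}\quad\text{for a designated challenge},\tag{2}$$
$$\pi_j\lesssim\Gamma^{\phi_j-\phi_{j-1}}d^{-A}\quad\text{for any challenge on honest fields}.\tag{3}$$

Let $N=d^A\lceil\Gamma^{1/(2k)}\rceil$. The *parts* of a draft or block are its rounds at level $1$, and its $(j-1)$-blocks at a level $j\ge2$. The verifier $V$ accepts a $k$-block if all of the following hold.

- **(V1)** Every $1$-block consists of a sequence of rounds.
- **(V2)** On every field, a check-coin succeeds.
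- **(V3)** In every block of level at least $1$, some part is hit, where each part is hit with probability $1/(2N)$.
- **(V4)** No round survives all levels $1,\dots,k$.

The coins in (V2) and (V3) are $V$'s own *private coins*. It stores only the current test, the type, syntactic information, and the status of $O(1)$ coins. So it has $O(1)$ states.

### 6.4 Completeness and Soundness

*Proof of completeness.* We use two kinds of $0$-recipes, both with honest fields. The first writes the $L$ records with head "?" and succeeds if the resulting string $y$ has a witness. The second writes the remaining records of a tableau for $y$ and always succeeds. Together they produce a correct round.

By Claim 6.5, every challenge in a correct round has $\phi_j\le-1$ for some $j$. Call the least such $j$ the round's *deadline*. For $j\ge1$, the $j$-recipe generates $\lambda N$ parts independently. An attempt succeeds if no round with deadline $j$ survives levels $1,\dots,j$.

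We show by induction on $j$ that an attempt succeeds with probability at least $1/2$. Fix $j$, and consider an attempt at a level $i\le j$. Give weight $\pi_{i+1}\cdots\pi_j$ to each round that has deadline $j$ and survives levels $1,\dots,i$. Let $Y_i$ be the expected total weight.

By (3), a round with deadline $j$ has $\pi_1\cdots\pi_j\lesssim\Gamma^{-1}d^{-Aj}$. Hence $Y_1\lesssim N\Gamma^{-1}d^{-Aj}$. For $i<j$, conditioning on success at most doubles the expected weight, so $Y_{i+1}\le2\lambda NY_i$. The failure probability is thus at most
$$Y_j\lesssim(Nd^{-A})^j\,\Gamma^{-1}\lesssim\Gamma^{-1/2}.$$
This is below $1/2$ for large $L$.

Every output of the $k$-recipe satisfies (V1) and (V4), and all drafts have length $d^{O(1)}$. Each of the $d^{O(1)}$ checks in (V2) and (V3) fails with probability at most $e^{-\lambda/2}$. ∎

*Proof of soundness.* Call a draft or block of level at least $1$ *regular* if it has the syntax required by (V1), all its fields have values, and it has at least $N$ parts, as does every block of level at least $1$ inside it. By (V1)–(V3), $V$ accepts an irregular $k$-block with probability at most $1/2$. It remains to treat regular blocks.

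First, the forger submits a regular $1$-draft containing a correct round only with negligible probability. To see this, take a uniform instance $y$ and simulate the forger. Choose one of its $d^{O(1)}$ submissions at random. If it is a $0$-draft with exactly $L$ letters "?", use $y$ as their stamps. The forger's view has the right distribution. If it ever submits a correct round, then with probability $d^{-O(1)}$ that round contains a tableau for $y$, and we obtain a witness. The statement now follows from Assumption A.

Next, call a $j$-block *tainted* if there is a vector $f\in\mathbb Z_{\ge0}^k$ such that at least $\Gamma^{f_j}$ of its rounds have all three of these properties:

- the selected challenge is the designated one;
- that challenge has $(\phi_1,\dots,\phi_k)=f$;
- the round survives levels $1,\dots,j$.

Only $W^{O(1)}$ vectors $f$ can occur.

Suppose the forger submits a regular $1$-draft with no correct round. Then $\gtrsim N$ of its rounds have designated challenges with the same vector $f$. By (2), the expected number of them that select this challenge and survive level $1$ is $\gtrsim N\Gamma^{f_1}d^{-A}$.

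Suppose instead that it submits a regular $j$-draft, $j\ge2$, whose parts are all tainted. Then $\gtrsim N$ parts are tainted with the same vector $f$, and they supply $\gtrsim N\Gamma^{f_{j-1}}$ rounds. By (2), the expected number of these that survive level $j$ is $\gtrsim N\Gamma^{f_j}d^{-A}$.

In both cases the new stamps are fresh, so the count is a sum of independent indicators. Its mean is $\gtrsim\Gamma^{f_j+1/(2k)}$, and hence at least $2\lambda\Gamma^{f_j}$ for large $L$. By the Chernoff bound, the returned block is tainted except with probability $e^{-\lambda/4}$.

A union bound over submissions and induction on $j$ show that, except with negligible probability, every regular block received is tainted. A tainted $k$-block has at least $\Gamma^{f_k}\ge1$ rounds that survive all levels, so it violates (V4). ∎

## 7 The Hardness of Adaptive Identification

We now embed the stamping game in a Markov chain. Fix an integer $K\ge4$, which is treated as a constant as $L\to\infty$. Put $\rho_{k+1}=0$, $r_{k+1}=1$ and $\rho_k=c+1$. For $j=k,\dots,0$, define
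$$r_j=K\rho_j,\qquad\rho_{j-1}=\rho_j+r_j+c.$$
Let $\rho=\rho_{-1}$. Then $r_0\ge\dots\ge r_{k+1}$, and $\rho_j\le\min(\rho,r_j/K)$ for $0\le j\le k+1$. Also $\rho=O(K^{k+1})$, with a constant independent of $K$.

### 7.1 The Chain

Let $V^*$ be the automaton that runs $V$ on successive $k$-blocks. If $V$ rejects a block, $V^*$ becomes *dead*. If $V$ accepts, $V^*$ becomes *open* with probability $1/d$, and otherwise restarts $V$. Dead and open are absorbing states.

The chain has layers $t=0,\dots,K\rho$. Each layer has *entry states*, which hold a secret bit $\beta$. The tree grown from an entry state of layer $t$ is a *lock of strength $t$*. States of layer $0$ are absorbing and display their secret.

A step from a layer $t\ge1$ chooses a uniform *action* from a fixed finite list, and the new state displays this action. Outside layer $0$, nothing else is displayed. There are three kinds of action.

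- **Write** a letter or marker. The new node receives fresh stamps of all levels. A marker $\#_j$ also receives a *keep coin*, which succeeds with probability $d^{-r_j}$. A successful keep coin sets a flag $F_j$, initially $0$, to $1$.
- **Reset** one flag $F_j$ to $0$.
- **Probe** a bit. A probe of level $j\le k$ targets $F_j$ or a specified bit of the current node's $j$-stamp, taken to be $0$ if there is none. The probe of level $k+1$ targets $\beta\wedge[V^*\text{ is open}]$.

Writes and resets stay in layer $t$ and preserve $\beta$. A probe of level $j$ moves to an entry state of layer
$$t_j=\max(t-r_j,0)$$
whose secret is the targeted bit.

It remains to say what $V^*$ reads. Take the write nodes on a path from the entry, and cut this sequence after every marker $\#_i$ with $i\ge j$. The pieces that end with $\#_j$ are the *$j$-trials*. A trial is *kept* if its final keep coin succeeds.

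The draft of a $0$-trial is its string of symbols. For $j\ge1$, the draft of a $j$-trial consists of the blocks of its kept $(j-1)$-trials, followed by $\#_j$. The block of a $j$-trial is its draft together with the $j$-stamps of the corresponding nodes. The automaton $V^*$ reads the blocks of the kept $k$-trials.

This needs only finite memory. Store states $g_0,\dots,g_{k+1}$ of $V^*$, all initially its start state, and update them as follows.

- A letter advances $g_0$ by that letter and its stamps.
- A kept $\#_j$ advances $g_j$ by that marker and its stamps of levels at least $j$. The result is copied to $g_0,\dots,g_{j+1}$.
- An unkept $\#_j$ copies $g_{j+1}$ to $g_0,\dots,g_j$.

Thus $g_{j+1}$ holds the state at the start of the current $j$-trial, and $g_{k+1}$ is the state of $V^*$ targeted by the last probe. Each write node uses fresh private coins for at most one transition of $V^*$. Every layer has $O(1)$ states, independently of $L$ and $K$.

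### 7.2 The Inefficient Strategy

Let $Q_t$ be the query complexity of distinguishing two entry states of layer $t$ that differ only in their secret.

**Lemma 7.1.** $Q_t\le d^{\rho+t/K+o(1)}$.

*Proof.* Clearly $Q_0=0$, so let $t\ge1$. We can choose any action by redrawing a step $O(1)$ times in expectation. Assume for now that probes return their bits directly.

We execute a $j$-recipe from a node $v$ at which a new $j$-trial begins. The execution ends at a descendant of $v$. The path to that descendant consists of complete $j$-trials, of which only the last is kept, and the block of that trial is distributed as the recipe's output. The procedure is as follows.

1. Reset $F_j$. Append $d^{r_j}$ consecutive $j$-trials, generating the draft of each as in an independent attempt of the recipe. For $j\ge1$, execute the lower recipes recursively.
2. Probe $F_j$ at the end. If it is $1$, find the first kept trial by binary search over the ends of the trials.
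3. Probe the $j$-stamps of that trial's draft. If its block is successful, finish at its last node.
4. If no trial was kept, or the block was unsuccessful, rewind to $v$ and repeat.

The keep coins of level $j$ are independent of the drafts and stamps. Lower-level probes reveal nothing about $j$-stamps. So the first kept trial has exactly the distribution of one attempt, and each pass finishes with probability at least $(1-1/e)/2>1/4$.

Execute the $k$-recipe of Proposition 6.3 a total of $3d$ times in succession, and then make the probe of level $k+1$. If $\beta=0$, it returns $0$. If $\beta=1$, completeness shows that it returns $1$ with probability at least $1-e^{-3}-o(1)$.

A pass at level $j$ makes $O(d^c)$ probes of level $j$. It executes at most $d^{r_j+c}$ lower recipes, or writes at most that many symbols if $j=0$. By downward induction, the expected number of executions at a level $j\le k$ is $O(d^{\rho_j-c})$. So in expectation there are $O(d^{\rho_j})$ probes of each level $j\le k+1$, and $O(d^\rho)$ writes and resets. Stop if any count exceeds a sufficiently large constant times its bound.

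To implement a probe of level $j$, run an optimal strategy for the resulting lock $O(\log d)$ times. With a suitable constant, the probability that any probe is read incorrectly is $o(1)$. Therefore
$$Q_t\le O(d^\rho)+O(\log d)\sum_{j=0}^{k+1}d^{\rho_j}(Q_{t_j}+1).$$
A term with $t_j=0$ has exponent at most $\rho$. By induction, every other term has exponent at most
$$\rho_j+\rho+(t-r_j)/K+o(1)\le\rho+t/K+o(1).\qquad∎$$

### 7.3 The Lower Bound for Efficient Algorithms

A *simulator* for a lock answers queries without being given the secret, but it may *peek* at the secret once. For either value of the secret, its answers must have the same distribution as those of the real lock. An *environment* runs any number of copies of a simulator, interleaves queries to them, and answers their peeks in any way.

**Lemma 7.2.** *For each $t$ there is an efficient simulator $S_t$ for locks of strength $t$ with the following property. If an efficient environment creates at most $q=d^{O(1)}$ nodes in total, including entries, then the expected number of copies that peek is $O(qd^{-t})+d^{-\omega(1)}$.*

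*Proof.* The simulator $S_0$ always peeks. We proceed by induction on $t$.

**The simulator.** $S_t$ draws each action when its node is created and postpones all hidden randomness. The randomness of a level $i\le k$ consists of the $i$-stamps and the keep coins of the markers $\#_i$. The randomness of level $k+1$ consists of the private coins of $V^*$.

For each probe of level $j$, the simulator starts a copy of $S_{t_j}$. We call a peek by that copy a *request of level $j$*. To answer it, $S_t$ *exposes* levels $0,\dots,j$, in that order, along the path from its entry to the probed node. Exposing a level means drawing all randomness of that level on the path that has not yet been drawn.

This determines the targeted bit, unless $j=k+1$ and $V^*$ is open. Only in that case does $S_t$ need its secret, and it peeks if it has not already done so. Postponing independent random choices does not change their distribution, so the simulation is faithful.

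Let $X_j$ be the total number of requests of level $j$ over all copies of $S_t$. For the simulators attached to probes of level $j$, the rest of the experiment is an efficient environment. Since $t_j\ge t-r_j$, the induction hypothesis gives
$$\mathbb E X_j\le O(qd^{r_j-t})+d^{-\omega(1)}.\tag{4}$$

**Few copies are spoiled.** Consider an exposure of a level $i\le k$. The nodes of the path that were already exposed at that level form a prefix. So at most one $i$-trial *straddles* the boundary, in the sense that its first node was already exposed and its last node was not. Call the copy *spoiled* if a straddling trial turns out to be kept.

The keep coin of a straddling trial is fresh, so it succeeds with probability $d^{-r_i}$. A request of level $j$ exposes only levels $i\le j$, for which $r_i\ge r_j$. By (4), the expected number of spoiled copies is at most
$$\sum_{j=0}^{k+1}(k+1)d^{-r_j}\,\mathbb EX_j=O(qd^{-t})+d^{-\omega(1)}.$$

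**Unspoiled copies play the stamping game.** In an unspoiled copy, the $i$-stamps of a kept $i$-trial are all drawn in a single exposure. Its draft is already determined at that time, because lower levels are exposed first.

The whole experiment can therefore be run by an efficient forger. In each exposure it first draws the keep coins. If the copy is still unspoiled, it obtains the stamps for the draft of each newly kept trial by submitting that draft. It draws all other randomness itself. The blocks in a submitted draft belong to kept trials of the previous level, so they were received earlier.

By soundness, except with negligible probability, $V$ accepts with probability at most $1/2$ the block of every kept $k$-trial exposed in an unspoiled copy. The exceptional event contributes a negligible amount to the expected number of peeks.

**The remaining copies rarely open.** Consider a request of level $k+1$ in a copy that has not yet peeked. Condition on the entire history up to the exposure of level $k+1$. Suppose that $V$ accepts the block of every kept $k$-trial on the path with probability at most $1/2$.

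The automaton $V^*$ is not open at the end of the previously exposed prefix. Otherwise, since open is absorbing, an earlier request would have caused a peek.

List the kept $k$-trials that end after this prefix. All but the first have entirely fresh private coins. For $V^*$ to become open at the $i$-th of them, $V$ must accept the second through the $i$-th, and a fresh coin of bias $1/d$ must succeed. So the request causes a peek with probability at most
$$\sum_{i\ge1}2^{-(i-1)}/d=2/d.$$
By (4) and $r_{k+1}=1$, such requests cause at most $(2/d)\,\mathbb EX_{k+1}=O(qd^{-t})+d^{-\omega(1)}$ peeks in expectation. Adding the three contributions proves the lemma. ∎

*Proof of Theorem 1.3.* Let $a,b$ be entry states of layer $t=K\rho$ that differ only in their secret. Lemma 7.1 gives $\mathsf{QC}(a,b)\le d^{2\rho+o(1)}$.

Run an efficient algorithm with at most $d^{t-1}$ queries against one copy of $S_t$. By Lemma 7.2, the simulator peeks with probability $o(1)$. The executions for the two secrets agree until it peeks, so the algorithm succeeds with probability at most $1/2+o(1)$.

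We next make the chain canonical. Number its observations $1,\dots,\sigma$ and add a sink. A state with observation $o$ now moves to the sink with probability $o/(2\sigma)$, and otherwise moves as before. Only the sink is observed.

Each query to the new chain can be simulated efficiently with at most one query to the old chain, so the lower bound persists. Conversely, a non-sink child in the new chain has the old transition law and costs at most two queries in expectation. The old observation of a node can be recovered from $O(\log d)$ children, with any fixed inverse-polynomial error. After a constant number of repetitions, the new chain therefore satisfies
$$\mathsf{QC}_M(a,b)\le d^{2\rho+o(1)}\le Q:=d^{3\rho}.$$
Its probabilities have $O(\log d)$ bits, and $d^{t-1}\ge Q^{K/4}$.

The chain has $O(K\rho)=O(K^{k+2})$ states, with a constant independent of $K$ and $L$. Given a large $n$, choose the largest $K$ for which this bound is at most $n$, and pad with unreachable states. Then $K=\Omega(n^{1/(k+2)})$, so $K/4\ge n^\gamma$ for $\gamma=1/(k+3)$. ∎
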